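\documentclass{article}
\usepackage{amsmath,times,amssymb}
\usepackage{natbib}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Bayes factors via mixture distributions: arbitrary priors and sharp efficiency bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when, and how precisely, Bayes factors can be obtained from the posterior means of the weights in a mixture of competing models. O'Neill and Kypraios treated two models and Dirichlet priors, and left general priors open. We show that recovery is possible if and only if the weights satisfy no linear constraint other than summing to one. The result extends to infinitely many models under a second moment condition which cannot be weakened. For the associated allocation sampler, we prove that the asymptotic variance is at least $3+2\sqrt2$ times that of independent draws of the model indicator, for every prior and all within-model updates. The constant is sharp for every set of Bayes factors. With reversible updates, every Dirichlet prior is dominated by an explicit discrete prior, and the product-space sampler is always more efficient than the mixture method. Without reversibility the mixture method can be better by an unbounded factor.
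\end{abstract}
{\em Keywords: Asymptotic variance; Bayes factors; Markov chain Monte Carlo methods; Mixture models; Model choice}

\section{Introduction}
This paper concerns the mixture method of \cite{OK14} for evaluating Bayes factors. We find all priors on the weights for which the method works, and the best precision that it can achieve. We begin with the problem left open by those authors, and then place the results in context.

Suppose that $n$ models have been proposed for the same data, for example several transmission models for one outbreak of disease. The mixture method regards the whole data set as one draw from a mixture of the models, with a random weight vector $\alpha$. It thereby avoids the between-model proposals of reversible jump algorithms \citep{Gr95}. The Bayes factors solve a linear system whose coefficients involve the posterior mean of $\alpha$. Lemma 1 of \cite{OK14} solves the system on the assumption that a certain data-dependent determinant is non-zero. The assumption is verified there for two models and for Dirichlet priors, where the solution reduces to a simple ratio. The authors suggest that mild constraints on a general prior should suffice, but leave this unproved. They also observe numerically that the prior has a large effect on precision.

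Theorem 1 evaluates the determinant for every prior, by a short algebraic argument, and so gives a necessary and sufficient condition for the method to work. It also characterises the priors for which the simple ratio is valid. Theorem 2 allows infinitely many models. Once every prior is available, it is natural to ask which is best. Theorem 3 shows that $T$ sweeps of the sampler are never worth more than $1+(3-2\sqrt2)T$ independent draws of the model indicator, and that the constant $3-2\sqrt2$ is sharp. Theorem 4 improves on every Dirichlet prior, and Theorem 5 compares random weights with fixed weights.

Two strands of earlier work are relevant. First, fixing the weights gives the product-space sampler of \cite{CC95}, variants of which are compared by \cite{DMO14}. The closest later work known to us is that of \cite{KK17}, who use the same single-observation mixture with the weights integrated out, and give an upper bound on the variance of their estimator under independent sampling. \cite{KMRR14} instead let each observation choose its own component; Example 2 applies our results to their model. We are not aware of an earlier solution of the determinant problem, or of efficiency bounds for estimators based on the weights.

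Second, our proofs use established ideas from Markov chain theory. These are the covariance structure of two-block Gibbs samplers \citep{LWK94}, forward and backward martingales \citep{LZ88}, and the variational description of asymptotic variance \citep{KV86}. We also use the ordering of \cite{Pe73}, as extended to alternating reversible kernels by \cite{MDO14}. That ordering is known to fail without reversibility \citep{Ne04}, and the square-root gain in Example 3 is of the kind found for lifted chains by \cite{CLP99} and \cite{DHN00}. We prove the versions of these tools that we need.

Section 2 deals with identification of the Bayes factors and Section 3 with their estimation. Examples follow in Section 4 and discussion in Section 5. Proofs are collected in the Appendix.

\section{General Theory}
\subsection{Preliminaries}
Let $x$ be the data and $M_1,\ldots,M_n$ the models, where $n\ge2$. Collect all within-model parameters and missing data into one variable $\phi$. Let $\ell_i(\phi)$ be the joint density of $(x,\phi)$ under $M_i$, including the prior densities of any components of $\phi$ which $M_i$ does not use. The marginal likelihoods and Bayes factors are
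\[
m_i=\int\ell_i(\phi)\,d\phi,\qquad B_{jk}=m_j/m_k,
\]
and we assume that $0<m_i<\infty$. Nothing else is required of the $\ell_i$, so parameters and missing data may be shared between models.

In the hypermodel, $(x,\phi)$ has density $\sum_i\alpha_i\ell_i(\phi)$ given $\alpha$, and $\alpha$ has an arbitrary prior distribution $\pi(d\alpha)$ on the simplex. Put
\[
\mu=E[\alpha],\qquad D=\diag(\mu),\qquad S=E[\alpha\alpha^T],\qquad a=E[\alpha|x].
\]
We assume that every $\mu_i>0$, since otherwise a model is absent from the mixture. Writing $m=(m_1,\ldots,m_n)^T$, Bayes' Theorem gives
\begin{equation}\label{post}
\pi(x)=\mu^Tm,\qquad \pi(d\alpha|x)=\frac{\alpha^Tm}{\pi(x)}\,\pi(d\alpha),\qquad a=\frac{Sm}{\pi(x)}.
\end{equation}

Call the prior {\em non-degenerate} if there is no $c\ne0$ with $c^T\alpha=0$ almost surely, or equivalently if $\det S>0$. This holds exactly when the support contains $n$ affinely independent points, and in particular for every prior with a density on the simplex.

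\subsection{Bayes factors}
Following \cite{OK14}, let $A=a\mu^T-S$, and let $\tilde A_{-k}$ be $A$ without its $k$th row and column. For $j\ne k$, obtain $\tilde A_{-jk}$ from $\tilde A_{-k}$ by substituting $(-A_{ik})_{i\ne k}$ for the column $(A_{ij})_{i\ne k}$. Their Lemma 1 states that
\begin{equation}\label{cramer}
B_{jk}=\det\tilde A_{-jk}/\det\tilde A_{-k}
\end{equation}
whenever the denominator is non-zero, and that for two models or a Dirichlet prior
\begin{equation}\label{ratio}
B_{jk}=A_{jk}/A_{kj}.
\end{equation}

\head{Theorem 1}
(a) For every prior and all $j\ne k$,
\[
\det\tilde A_{-k}=(-1)^{n-1}\frac{m_k}{\pi(x)}\det S,\qquad
\det\tilde A_{-jk}=(-1)^{n-1}\frac{m_j}{\pi(x)}\det S.
\]
(b) If the prior is non-degenerate then (\ref{cramer}) holds for all data, and
\[
B_{jk}=(S^{-1}a)_j/(S^{-1}a)_k.
\]
If it is degenerate then for every $m$ there is a positive vector $m'$, not proportional to $m$, which yields the same posterior distribution of $\alpha$.

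\noindent(c) Formula (\ref{ratio}) is defined and correct for all $j\ne k$ and all $m$ if and only if
\begin{equation}\label{cov}
\Cov(\alpha)=\lambda(D-\mu\mu^T)\quad\mbox{for some }\lambda>0.
\end{equation}
Otherwise there is a pair $j\neq k$ for which it is undefined or incorrect for Lebesgue-almost every $m$.
\medskip

The determinant condition therefore does not depend on the data. When it fails, no other summary of the posterior distribution of $\alpha$ can recover all the Bayes factors either. The Dirichlet distribution $\mathcal D(p_1,\ldots,p_n)$ satisfies (\ref{cov}) with $\lambda=1/(1+\sum_ip_i)$, and for $n=2$ condition (\ref{cov}) says only that $\Var(\alpha_1)>0$. This accounts for both of the known cases.

\subsection{Infinitely many competing models}
In this subsection the models are indexed by an arbitrary measurable space, and $\alpha$ is a random probability measure on that space with mean measure $\mu$. Write $\alpha(c)=\int c\,d\alpha$. The marginal likelihoods at $x$ form a measurable function $m\ge0$, and the posterior distribution exists when $0<E[\alpha(m)]<\infty$. We call such $m$ {\em proper}. The posterior mean of $\alpha$ is then the measure $E[\alpha(m)\alpha]/E[\alpha(m)]$. The prior is non-degenerate if the only $c\in L^1(\mu)$ with $\alpha(c)=0$ almost surely is $c=0$.

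\head{Theorem 2}
(a) Let $m$ be proper with $E[\alpha(m)^2]<\infty$. Any proper $m'$ which yields the same posterior mean of $\alpha$ also yields the same posterior distribution of $\alpha$. If the prior is non-degenerate, then $m'$ is a constant multiple of $m$, $\mu$-almost everywhere.

\noindent(b) Let $\Phi:[0,\infty)\to[0,\infty)$ satisfy $\Phi(t)=o(t^2)$ as $t\to\infty$. There are a non-degenerate prior on countably many models and positive proper sequences $m^+,m^-$, with $E[\Phi(\alpha(m^\pm))]<\infty$, which yield the same posterior mean of $\alpha$ but different values of $B_{21}$.
\medskip

The moment condition in (a) holds whenever $m\in L^2(\mu)$, and so whenever the marginal likelihoods are bounded. It is not imposed on $m'$. Part (b) shows that no moment of smaller order will do.

\section{Computation}
\subsection{Preliminaries}
From now on $n$ is finite. Introduce an allocation variable $z\in\{1,\ldots,n\}$, so that $(\alpha,z,\phi)$ has posterior distribution
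\begin{equation}\label{joint}
\pi(x)^{-1}\,\alpha_z\,\ell_z(\phi)\,\pi(d\alpha)\,d\phi .
\end{equation}
Then $w_i=P(z=i|x)=\mu_im_i/\pi(x)$. Given $z=i$, the variables $\alpha$ and $\phi$ are independent, and $\alpha$ has distribution $\nu_i(d\alpha)=\alpha_i\pi(d\alpha)/\mu_i$. If $z^{(t-1)}=i$, then sweep $t$ of the allocation sampler of \cite{OK14} is as follows.
\begin{enumerate}
\item Draw $\alpha^{(t)}$ from $\nu_i$.
\item Independently draw $\phi^{(t)}$ from $K_i(\phi^{(t-1)},\cdot)$.
\item Set $z^{(t)}=j$ with probability proportional to $\alpha^{(t)}_j\ell_j(\phi^{(t)})$.
\end{enumerate}
Here $K_i$ is any Markov kernel with invariant density $\ell_i/m_i$. We say that the updates are {\em reversible} if every $K_i$ is reversible. This covers exact draws, and random or symmetric scans of Metropolis--Hastings steps. In the {\em parameter-free case} $\phi$ is absent or has been integrated out, so that $\ell_i=m_i$. The chain is always started in stationarity.

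For a non-degenerate prior, let $\bar\alpha$ be the average of $\alpha^{(1)},\ldots,\alpha^{(T)}$ and put
\[
\hat w=DS^{-1}\bar\alpha,\qquad \hat B_{jk}=\frac{\hat w_j/\mu_j}{\hat w_k/\mu_k}.
\]
Then $\hat w$ is unbiased for $w$ and its entries sum to one. The proof of Theorem 1(a) shows that $\hat B_{jk}$ is the estimate obtained by putting $\bar\alpha$ in place of $a$ in (\ref{cramer}).

Call $f\in\mathbb R^n$ a {\em contrast} if $\sum_iw_if(i)=0$ and $\sum_iw_if(i)^2=1$. The quantity $f^T\hat w$ is the ergodic average of $u(\alpha)=f^TDS^{-1}\alpha$. Since $\nu_i$ has mean $Se_i/\mu_i$, where $e_i$ is the $i$th unit vector,
\begin{equation}\label{unb}
E[u(\alpha)|z,\phi,x]=f(z),\qquad\mbox{and so}\qquad v:=\Var(u(\alpha)|x)\ge1.
\end{equation}

To avoid ergodicity assumptions, we define the asymptotic variance of a stationary sequence $Y$ as $\limsup_{r\uparrow1}V_r(Y)$, where
\begin{equation}\label{abel}
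V_r(Y)=\sum_{k\in\mathbb Z}r^{|k|}\Cov(Y_1,Y_{1+|k|})
=(1-r)^2\sum_{T\ge1}r^{T-1}\Var(Y_1+\cdots+Y_T).
\end{equation}
The last expression is a weighted average of the numbers $T^{-1}\Var(Y_1+\cdots+Y_T)$. Our definition is thus at least their lower limit, and it equals their limit whenever that exists.

For a given contrast, let $\tau$ be the asymptotic variance of $u(\alpha^{(t)})$, and $\tau_z$ that of $f(z^{(t)})$. Independent draws of $z$ would give the value 1. If a central limit theorem holds with these variances, as it does under geometric ergodicity, then by the delta method
\begin{equation}\label{delta}
T^{1/2}\log(\hat B_{jk}/B_{jk})\ \to\ N\bigl(0,(w_j^{-1}+w_k^{-1})\tau\bigr)
\end{equation}
in distribution, where the contrast is proportional to $e_j/w_j-e_k/w_k$.

\subsection{The best attainable precision}
Given $\mu$, $w$ and $0<s<1$, let $\mathcal P_s$ be the prior under which
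\begin{equation}\label{Ps}
\alpha=\frac{s\mu_ke_k+(1-s)w_k\mu}{s\mu_k+(1-s)w_k}\quad\mbox{with probability }s\mu_k+(1-s)w_k,
\end{equation}
for $k=1,\ldots,n$. Its mean is $\mu$.

\head{Theorem 3}
Parts (a) and (b) hold for every non-degenerate prior, all data, all kernels $K_i$ and every contrast.

\noindent(a) $\tau=\tau_z+1+v$.

\noindent(b) For every $T\ge1$,
\[
\Var(f^T\hat w)\ge\frac1{1+(3-2\sqrt2)T}.
\]
Moreover, with the middle term read as infinite if $v=1$,
\begin{equation}\label{lower}
\tau\ge\frac{v(v+1)}{v-1}\ge3+2\sqrt2 .
\end{equation}
(c) The prior $\mathcal P_s$ is non-degenerate and has $v=s^{-2}$. In the parameter-free case with $s^2=\sqrt2-1$, it gives $\tau=3+2\sqrt2$ for all contrasts at once, whatever the values of $n$, $m$ and $\mu$.
\medskip

The asymptotic efficiency relative to independent draws of $z$ is therefore at most $3-2\sqrt2$, or about $17\%$. By (\ref{delta}), no logarithm of a Bayes factor is estimated with asymptotic variance below $12+8\sqrt2$. Part (a) shows that counting visits to the models in the same run gives $\tau_z\le\tau-2$. The proofs of (a) and (b) use only property (\ref{unb}) of $u$, so they also apply to non-linear statistics of $\alpha$ with that property.

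\subsection{Improving on a Dirichlet prior}
The prior $\mathcal P_s$ depends on $w$, which in practice must come from a pilot run. We now give an improvement which needs no knowledge of the data.

Write $\alpha_i=\xi_i\prod_{j<i}(1-\xi_j)$, with $\xi_n=1$. Under a Dirichlet prior $\xi_1,\ldots,\xi_{n-1}$ are independent Beta variables. Every non-constant random variable on $[0,1]$ shares its first three moments with a unique two-point distribution on $[0,1]$, given by Gaussian quadrature \citep{KS66}. When the $\xi_j$ are independent, define the {\em quadrature prior} by replacing each of them with its two-point counterpart. In the Dirichlet case this is a conical product rule in the sense of \cite{St71}.

\head{Theorem 4}
Let the prior be non-degenerate, with $\xi_1,\ldots,\xi_{n-1}$ independent. Its quadrature prior has the same $\mu$ and $S$, and hence the same formula for $\hat B_{jk}$. The corresponding asymptotic variance $\tau'$ satisfies $\tau'\le\tau$ for all models, data, reversible updates and contrasts. For a Dirichlet prior in the parameter-free case, the inequality is strict for some contrast unless all Bayes factors equal 1.
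\medskip

In this sense every Dirichlet prior is inadmissible. For two models the independence assumption is empty, so with reversible updates nothing is lost by considering only two-point priors.

\subsection{Connections with other approaches}
Fixing $\alpha=\mu$ and omitting step 1 gives the product-space sampler of \cite{CC95}, with the pseudo-priors contained in the $\ell_i$. The stationary distribution of $(z,\phi)$ is unchanged. Let $\tau_0$ be the asymptotic variance of $f(z^{(t)})$ for this sampler, run with the same kernels $K_i$, and put $w_*=\min_iw_i$.

\head{Theorem 5}
Fix a contrast.

\noindent(a) If the updates are reversible, then every non-degenerate prior with mean $\mu$ has
\[
\tau\ge\tau_0+2+2\sqrt2 .
\]
The constant cannot be increased.

\noindent(b) For arbitrary updates there is an $s$ such that $\mathcal P_s$ has
\[
\tau\le\tau_0+(8\tau_0/w_*)^{1/2}+1+1/w_* .
\]
(c) For two models and arbitrary updates, every non-degenerate prior with mean $\mu$ has $\tau\ge(w_*\tau_0/2)^{1/2}$.

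\noindent(d) There are two-model problems, with Beta priors and $w_*=1/2$, in which $\tau_0$ is arbitrarily large and $\tau\le295\,\tau_0^{1/2}$.
\medskip

With reversible updates, then, the mixture method always loses precision. By (b), a suitable prior makes the relative loss small when mixing is slow and $w_*$ is not small. Part (d) shows that reversibility cannot be dropped from (a), and (c) shows that the gain in (d) is of the largest order possible for two models.

\section{Examples}
We give one example on tuning, one in which the prior is necessarily not Dirichlet, and one with non-reversible updates.

\head{Example 1: Two models with Bayes factor 50}
\cite{OK14} illustrate tuning in the parameter-free case with $B_{12}=50$. For two models,
\[
v=1+\frac{\sum_iw_i\Var_{\nu_i}(\alpha_1)}{\lambda^2w_1w_2},
\]
with $\lambda$ as in (\ref{cov}). The uniform prior gives $w_1=50/51$ and $v=27.01$, so by (\ref{lower}) the variance in (\ref{delta}) exceeds 1513. Their tuned prior, $Beta(1,50)$, gives $w_1=1/2$ and $v=355/53$, and the variance exceeds $36.1$. The optimal prior with the same mean takes, approximately, $\alpha_1=0.0844$ with probability $0.191$ and $\alpha_1=0.00432$ otherwise. Its variance is $12+8\sqrt2\approx23.3$.

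\head{Example 2: Mixing at the level of single observations}
In the model of \cite{KMRR14}, each of $N$ observations comes independently from the first of two components with probability $\xi$. Give the remaining parameters a proper prior independent of $\xi$. Then
\[
\pi(x|\xi)=\sum_{k=0}^N\alpha_km_k,\qquad\alpha_k=\binom Nk\xi^k(1-\xi)^{N-k},
\]
where $m_k$, assumed positive and finite, is the average marginal likelihood over allocations of $k$ observations to the first component. The Bayes factor between the two original models is $m_N/m_0$.

This is a hypermodel with $N+1$ components whose weights lie on a curve. The $\alpha_k$ form a basis for the polynomials of degree at most $N$, so the prior is non-degenerate exactly when $\xi$ has at least $N+1$ support points. Theorem 1 then recovers the Bayes factor from the first $N$ posterior moments of $\xi$. For uniform $\xi$, expanding the posterior density in Legendre polynomials $P_l$ and evaluating it at the end-points, in the manner of \cite{Di71}, gives
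\[
\frac{m_N}{m_0}=\frac{\sum_{l=0}^N(2l+1)E[P_l(2\xi-1)|x]}{\sum_{l=0}^N(-1)^l(2l+1)E[P_l(2\xi-1)|x]}.
\]

\head{Example 3: Updates which rotate in opposite directions}
Label two models by $z=\pm1$. Let $\delta=2\pi/L$ for an integer $L\ge13$, so that $\delta<1/2$, and let $\phi$ range over the multiples of $\delta$ modulo $2\pi$. Take
\[
\ell_z(\phi)=(2+z\cos\phi)/(4L),
\]
which corresponds to a uniform prior on $\phi$ and one Bernoulli observation. Let $K_z$ move $\phi$ to $\phi+z\delta$ with probability $1/(2+z\cos\phi)$, and otherwise leave it unchanged. The probability flow is the same along every edge of the circle, so $K_z$ preserves $\ell_z/m_z$.

With weights fixed at $1/2$, the direction is chosen afresh at every sweep and $\phi$ diffuses. A $Beta(\delta,\delta)$ prior keeps the same direction for of order $L$ sweeps. We show in the Appendix that $\tau_0\ge\delta^{-2}$ and $\tau\le295/\delta$, which proves Theorem 5(d).

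\section{Discussion}
The mixture method identifies the Bayes factors under every non-degenerate prior and under no other, so the prior may be chosen on computational grounds alone. However, averaging the sampled weights is less precise than counting allocations. When the updates are reversible it is better not to randomise the weights at all. Random weights can help when the updates are non-reversible, because they make the allocation persistent.

The results have some limits. First, Section 3 concerns the allocation sampler with exact draws of $\alpha$, and not every algorithm with the same target. Second, although the constants in Theorems 3 and 5(a) are sharp, we have not found the optimal prior for each individual problem with parameters. Third, Theorem 5(c) is proved only for two models.

\appendix
\section*{Appendix}

\head{Proof of Theorem 1}
(a) Put $b=m/\pi(x)$, so that $a=Sb$ and $\mu^Tb=1$. Then
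\[
A=-S(I-b\mu^T).
\]
The matrix $I-b\mu^T$ is a projection of rank $n-1$. Diagonalising it shows that its adjugate is the complementary projection $b\mu^T$. Also $\mu^T=\mathbf 1^TS$, because the weights sum to one. Hence
\[
\adj A=(-1)^{n-1}b\mu^T\adj S=(-1)^{n-1}b\mathbf 1^TS\adj S=(-1)^{n-1}(\det S)\,b\mathbf 1^T.
\]
The $k$th diagonal entry gives the first formula. Since $Ab=0$, we have $-A_{ik}=\sum_{l\ne k}A_{il}b_l/b_k$. Linearity in the substituted column gives $\det\tilde A_{-jk}=(b_j/b_k)\det\tilde A_{-k}$, which is the second formula.

(b) The first claim follows from (a) and (\ref{post}). Suppose instead that $c^T\alpha=0$ almost surely, with $c\ne0$. Then $c$ is not a multiple of $m$, as $m^T\alpha>0$. For small $\varepsilon>0$ the vector $m'=m+\varepsilon c$ is positive, and $\alpha^Tm'=\alpha^Tm$ almost surely. By (\ref{post}) the posterior distributions agree.

(c) Let $R_{jl}=S_{jl}/(\mu_j\mu_l)$. By (\ref{post}),
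\begin{equation}\label{Ajk}
\pi(x)A_{jk}=\mu_j\mu_k\sum_l(R_{jl}-R_{jk})\mu_lm_l .
\end{equation}
The equation in (\ref{cov}) says that $R_{jl}=1-\lambda$ for $l\ne j$ and $R_{jj}=1-\lambda+\lambda/\mu_j$. It implies $\pi(x)A_{jk}=\lambda\mu_j\mu_km_j$ for $j\ne k$, and hence (\ref{ratio}) when $\lambda>0$.

Conversely, suppose that for each $j\ne k$ formula (\ref{ratio}) holds on a set of $m$ of positive Lebesgue measure. By (\ref{Ajk}), $\pi(x)(m_kA_{jk}-m_jA_{kj})$ is a polynomial in $m$, so it vanishes identically. For $l\notin\{j,k\}$, the coefficient of $m_km_l$ gives $R_{jl}=R_{jk}$. As $R$ is symmetric, all its off-diagonal entries have a common value $1-\lambda$. The identity $\sum_lR_{jl}\mu_l=1$ now gives $R_{jj}=1-\lambda+\lambda/\mu_j$. Finally $\lambda\ge0$ because $\Var(\alpha_j)=\lambda\mu_j(1-\mu_j)$, and $\lambda\ne0$ because $A_{kj}\neq0$.

\head{Proof of Theorem 2}
(a) Rescale $m$ and $m'$ so that $Z=\alpha(m)$ and $Z'=\alpha(m')$ have mean 1. By assumption the measures $E[Z\alpha]$ and $E[Z'\alpha]$ coincide. Integrating $m$ and then $m'$ against them, Tonelli's Theorem gives
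\[
E[Z^2]=E[Z'Z],\qquad E[ZZ']=E[Z'^2].
\]
The first quantity is finite, so all are, and $E[(Z-Z')^2]=0$. Since $Z$ and $Z'$ are the posterior densities with respect to the prior, the posteriors agree. Also $\alpha(m-m')=0$ almost surely, which gives the last claim.

(b) Put $s_0=0$. Choose a decreasing sequence $0<s_i\le2^{-i}$, $i\ge1$, such that $\Phi(t)\le2^{-i}t^2$ for all $t\ge1/(2s_i)$. For $i\ge0$ let $t_i=s_i+s_{i+1}$, and let
\[
\alpha=(s_ie_i+s_{i+1}e_{i+1})/t_i\quad\mbox{with probability }\gamma t_i^2,
\]
where $\gamma$ is a normalising constant. The models are indexed by $1,2,\ldots$, and atom $0$ is $e_1$. If $\alpha(c)=0$ almost surely then $c_1=0$, and by induction every $c_i=0$. The prior is thus non-degenerate.

Define $m_i^\pm=(2\pm(-1)^i)\,i/s_i$. At atom $i$,
\[
\alpha(m^\pm)=(4i+2\mp(-1)^i)/t_i .
\]
For $i\ge1$ this is at least $1/(2s_i)$, so the atom contributes at most $\gamma2^{-i}(4i+3)^2$ to $E[\Phi(\alpha(m^\pm))]$. That expectation is therefore finite. Only atoms $j-1$ and $j$ give weight to model $j$, whence
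\[
E[\alpha_j\,\alpha(m^\pm)]=\gamma s_j\{4j-2\pm(-1)^j+4j+2\mp(-1)^j\}=8\gamma js_j .
\]
This is summable and does not depend on the sign. Both sequences are therefore proper and give the same posterior mean. However, $B_{21}$ equals $6s_1/s_2$ for $m^+$ and $2s_1/(3s_2)$ for $m^-$.

\head{Notation for the remaining proofs}
Expectations, norms and inner products now refer to (\ref{joint}) or to the stationary chain, and prior expectations are written as integrals. On square-integrable functions $h(z,\phi)$ define
\[
Kh(i,\phi)=\int h(i,\phi')K_i(\phi,d\phi'),\qquad \Pi h=E[h|\phi],
\]
\[
Qh=E\bigl[\,E[h|\alpha,\phi]\,\big|\,z,\phi\bigr].
\]
The chain $(z^{(t)},\phi^{(t)})$ has transition operator $KQ$, and fixed weights correspond to $Q=\Pi$. The operator $Q$ is self-adjoint, $Q\Pi=\Pi Q=\Pi$, and $\Pi\le Q\le I$ as quadratic forms. The operator $K$ is a contraction. It leaves $z$ unchanged, so $Kf=K^*f=f$. Finally put
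\[
g=E[f(z)|\alpha,\phi],\qquad X_t=(\alpha^{(t)},\phi^{(t)}),
\]
and write $u_t=u(\alpha^{(t)})$, $f_t=f(z^{(t)})$ and $g_t=g(X_t)$.

\head{Proof of Theorem 3}
Both $(\alpha^{(t)},z^{(t-1)},\phi^{(t)})$ and $(\alpha^{(t)},z^{(t)},\phi^{(t)})$ have distribution (\ref{joint}). Together with (\ref{unb}) and the Markov property, this gives four facts.
\begin{itemize}
\item[(i)] $u_t-f_{t-1}$ has mean zero given everything drawn before sweep $t$.
\item[(ii)] $f_t-g_t$ has mean zero given everything drawn before $z^{(t)}$.
\item[(iii)] $u_t-f_t$ has mean zero given $z^{(t)}$, $\phi^{(t)}$ and all later sweeps.
\item[(iv)] $f_{t-1}-g_t$ has mean zero given $X_t$ and everything drawn after it.
\end{itemize}

(a) For $k\ge1$, (i) and (iii) give $E[u_1u_{1+k}]=E[f_1f_k]$. Hence $V_r(u)=v+r\{1+V_r(f)\}$, and we let $r\uparrow1$. For later use, (ii) and (iv) similarly give $E[f_0f_k]=E[g_1g_k]$, so that
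\begin{equation}\label{fg}
V_r(f)=1+2r\sum_{k\ge0}r^kE[g_1g_{1+k}]=1+r\{\|g\|^2+V_r(g)\}\ge1 .
\end{equation}

(b) All sums below are over $t\in\{1,\ldots,T\}$. Define
\[
U=f_0+\sum_t(u_t-f_{t-1}),\qquad W=f_0+\sum_t(f_t-g_t).
\]
By (i) and (ii), $f_0$ and the $2T$ bracketed terms are mutually uncorrelated. The terms of $U$ have variance $v-1$ and those of $W$ have variance $1-\|g\|^2$. Thus
\[
\Var(W)=1+T(1-\|g\|^2),\qquad\Var(U+W)=4+T(v-\|g\|^2).
\]
For any $q\in\{1,\ldots,T\}$ we can regroup the sums as
\begin{align*}
U&=\sum_{t<q}(u_t-f_t)+u_q+\sum_{t>q}(u_t-f_{t-1}),\\
W&=\sum_{t\le q}(f_{t-1}-g_t)+g_q+\sum_{t\ge q}(f_t-g_t).
\end{align*}
By (i)--(iv), every bracketed term here is uncorrelated with $u_q$. Therefore
\[
E[u_qU]=v,\qquad E[u_qW]=\ip ug=\ip uf=1 .
\]
The identity $\ip ug=1$ also implies $\|g\|^2\ge1/v$. Averaging over $q$ and applying the Cauchy--Schwarz inequality with $U+W$, we find
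\[
\frac1{\Var(f^T\hat w)}\le\frac{4+T(v-1/v)}{(v+1)^2}=\frac4{(v+1)^2}+T\,\frac{v-1}{v(v+1)} .
\]
Now $4/(v+1)^2\le1$, and
\[
\frac{v(v+1)}{v-1}=3+(v-1)+\frac2{v-1}\ge3+2\sqrt2=\frac1{3-2\sqrt2}.
\]
This proves the bound for finite $T$, and (\ref{lower}) follows from (\ref{abel}). Using $W$ in place of $U+W$ gives in the same way
\begin{equation}\label{Wonly}
\tau\ge1/(1-\|g\|^2).
\end{equation}

(c) Under $\nu_i$, atom $k$ of (\ref{Ps}) has probability
\begin{equation}\label{nu}
\nu_{ik}=s1_{\{i=k\}}+(1-s)w_k .
\end{equation}
This matrix has eigenvalues $1$ and $s$, so it is invertible. Atom $k$ is proportional to $(\mu_i\nu_{ik})_i$, so the atoms are linearly independent and the prior is non-degenerate. The unique solution of (\ref{unb}) takes the value $f(k)/s$ at atom $k$. That atom has posterior probability $w_k$, so $v=s^{-2}$.

In the parameter-free case, $P(z=i\,|\,\mbox{atom }k)=s1_{\{i=k\}}+(1-s)w_i$. Thus $Qf=s^2f$ and $\tau_z=(1+s^2)/(1-s^2)$. By (a), $\tau=s^{-2}+2/(1-s^2)$, which equals $3+2\sqrt2$ at $s^2=\sqrt2-1$.
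\medskip

The last two theorems need a comparison result. Part (a) below is a version of Theorem 4 of \cite{MDO14}.

\head{Lemma A1}
(a) If the updates are reversible and two priors with the same mean have $Q'\le Q$, then $\tau'_z\le\tau_z$.

\noindent(b) Let the updates be arbitrary, and suppose that $Q\le\Pi+\eta(I-\Pi)$ with $0\le\eta<1$. Then $c\tau_0\le\tau_z\le\tau_0/c$, where $c=(1-\eta)/(1+\eta)$.

\head{Proof of Lemma A1}
Fix $0<r<1$ and put
\[
\varepsilon=\frac{1-r}{1+r},\qquad H=(I-rK)(I+rK)^{-1},\qquad C=(I-Q)(I+Q)^{-1}\ge0 .
\]
Then $Hf=H^*f=\varepsilon f$. Also $\ip h{Hh}>0$ for $h\ne0$, since for $h=(I+rK)p$ it equals $\|p\|^2-r^2\|Kp\|^2$. From $(I+H)rK=I-H$ and $Q(I+C)=I-C$ we get
\[
(I+H)(I-rKQ)(I+C)=2(H+C).
\]
The three factors on the left are invertible, and hence so is $H+C$. It follows that
\[
V_r(f)=2\ip f{(I-rKQ)^{-1}f}-1=(1+\varepsilon)\ip{(I+C)f}{(H+C)^{-1}f}-1 .
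\]
Substituting $(I+C)f=(1-\varepsilon)f+(H^*+C)f$ yields
\begin{equation}\label{cayley}
V_r(f)=(1-\varepsilon^2)b+\varepsilon,\qquad b=\ip f{(H+C)^{-1}f}>0.
\end{equation}

(a) Here $H$ is self-adjoint and $H\ge\varepsilon I$. Inversion reverses the order of positive definite operators, and $C=2(I+Q)^{-1}-I$. Thus $Q'\le Q$ gives $C'\ge C$ and then $b'\le b$. Let $r\uparrow1$ in (\ref{cayley}).

(b) For fixed weights, $C$ becomes $C_0=I-\Pi$ and $b$ becomes $b_0$, say. The hypothesis gives $cC_0\le C\le C_0$. So $\Delta=C_0-C$ satisfies $0\le\Delta\le(1-c)C_0$ and $\Delta\le(c^{-1}-1)C$. Put $p=(H^*+C)^{-1}f$ and $p_0=(H+C_0)^{-1}f$. Then
\[
b=\ip pf\ge\ip p{Cp},\qquad b_0=\ip f{p_0}\ge\ip{p_0}{C_0p_0},
\]
\[
b-b_0=\ip p{(H+C_0)p_0}-\ip p{(H+C)p_0}=\ip p{\Delta p_0}.
\]
The Cauchy--Schwarz inequality for $\Delta$ gives $(b-b_0)^2\le c^{-1}(1-c)^2bb_0$. Equivalently $b/b_0+b_0/b\le c+1/c$, so $c\le b/b_0\le1/c$. Again let $r\uparrow1$.

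\head{Proof of Theorem 4}
The vector $\alpha$ is affine in each $\xi_j$ separately. By independence, the replacement preserves all moments of $\alpha$ of order at most three. It thus preserves $\mu$, $S$, $w$, $u$ and $v=\pi(x)^{-1}\int u(\alpha)^2\alpha^Tm\,\pi(d\alpha)$. By Theorem 3(a) and Lemma A1(a), it is enough to prove $Q'\le Q$.

From (\ref{joint}), with $0/0=0$,
\begin{equation}\label{Qform}
\ip h{Qh}=\frac1{\pi(x)}\iint\frac{\{\sum_i\alpha_i\ell_i(\phi)h(i,\phi)\}^2}{\sum_i\alpha_i\ell_i(\phi)}\,\pi(d\alpha)\,d\phi .
\end{equation}
Fix $\phi$ and all of the $\xi_j$ but one, which we call $\xi$. The integrand has the form $\chi(\xi)=e(\xi)^2/d(\xi)$, where $e$ and $d\ge0$ are affine on $[0,1]$ and $|e|$ is at most a constant times $d$. If $d$ has a zero in $[0,1]$ then $\chi$ is affine, and if $d$ is a positive constant then $\chi$ has degree at most two. Otherwise $\chi$ is an affine function plus a non-negative multiple of $1/d$. In all cases $\chi^{(4)}\ge0$.

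Let $\zeta_1,\zeta_2$ be the quadrature nodes of $\xi$, and let $p$ be the polynomial of degree at most three which matches $\chi$ and its derivative at both. The Hermite remainder formula gives
\[
\chi(\xi)-p(\xi)=\chi^{(4)}(\zeta)(\xi-\zeta_1)^2(\xi-\zeta_2)^2/24\ge0
\]
for some $\zeta\in[0,1]$. The prior mean of $\chi$ is therefore at least that of $p$. The latter equals the mean of $p$, and so of $\chi$, under the two-point distribution. Replacing $\xi_1,\ldots,\xi_{n-1}$ in turn proves $Q'\le Q$.

For strictness, take a Dirichlet prior in the parameter-free case, with the $m_i$ not all equal. Choose $h(i)=1/m_i$, so that the integrand in (\ref{Qform}) is $1/\alpha^Tm$. The slope of $\alpha^Tm$ in $\xi_1$ is non-zero with positive probability, and then $\chi^{(4)}>0$. The first replacement therefore strictly reduces (\ref{Qform}), so $Q'\ne Q$. The stochastic matrix $Q$ has positive entries, so $C'\ge C>0$ on functions of mean zero. Since $K=I$, (\ref{cayley}) gives $\tau_z=\ip f{C^{-1}f}$, and likewise for $\tau_z'$. As $C'^{-1}\le C^{-1}$ and the two differ, the inequality is strict for some $f$.

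\head{Proof of Theorem 5}
(a) Given $z^{(1)}=i$, the variables $\alpha^{(1)}$ and $\alpha^{(2)}$ are independent draws from $\nu_i$. They are independent of $(\phi^{(1)},\phi^{(2)})$, whose conditional distribution is symmetric and is the same as under fixed weights. Hence the Markov chain $X_t$ has a self-adjoint transition operator $P$. Let $P_0$ be the corresponding operator for $\phi^{(t)}$ under fixed weights. For a function $h$ of $\phi$ and a real number $\beta$, put $p=\beta u+h$. The description just given and (\ref{unb}) show that
\[
\ip p{(I-P)p}=\tfrac12E[\{p(X_2)-p(X_1)\}^2]=\beta^2(v-1)+\ip h{(I-P_0)h},
\]
and that $\ip up=\beta v+\ip{\Pi f}h$.

For a positive definite operator $G$ we have $\ip y{G^{-1}y}=\sup_p\{2\ip yp-\ip p{Gp}\}$. Apply this to $V_r(u)=2\ip u{(I-rP)^{-1}u}-v$ with the above $p$, let $r\uparrow1$, and then optimise over $\beta$ and $h$. The result is
\[
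\tau\ge\frac{v(v+1)}{v-1}+2J,\qquad J=\sup_h\{2\ip{\Pi f}h-\ip h{(I-P_0)h}\}.
\]
Under fixed weights, (\ref{fg}) reads $V_r(f)=1+2\ip{\Pi f}{(r^{-1}I-P_0)^{-1}\Pi f}$. This is at most $1+2J$, since $r^{-1}I-P_0\ge I-P_0$. Therefore $\tau\ge3+2\sqrt2+\tau_0-1$. In the parameter-free case $\tau_0=1$, so Theorem 3(c) gives equality.

(b) Use the prior $\mathcal P_s$. Fix $\phi$, put $t_i=P(z=i|\phi)$, and let $\sum_it_ih(i,\phi)=0$. By (\ref{nu}),
\[
E\bigl[E[h|\alpha,\phi]^2\,\big|\,\phi\bigr]=\sum_k\frac{s^2t_k^2h(k,\phi)^2}{st_k+(1-s)w_k}\le\frac{s^2}{w_*}\sum_kt_kh(k,\phi)^2,
\]
because each denominator is at least $w_*t_k$. Lemma A1(b) thus applies with $\eta=s^2/w_*$ whenever this is less than 1. For $\rho>0$ choose $s^2=w_*\rho/(1+\rho)$. Then $1/c=1+2\rho$, and Theorem 3(a),(c) give
\[
\tau\le(1+2\rho)\tau_0+1+\frac1{w_*}+\frac1{\rho w_*}.
\]
We may assume $\tau_0<\infty$, and $\tau_0\ge1$ by (\ref{fg}). Take $\rho=(2w_*\tau_0)^{-1/2}$.

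(c) Put $y_i=\alpha_i/\mu_i$ and $t_i=P(z=i|\phi)$. For fixed $\phi$, the kernel $Q$ moves from model $i$ to the other model $j$ with probability $\int y_it_jy_j/(t_1y_1+t_2y_2)\,\pi(d\alpha)$. Hence $Q=\Pi+\kappa(t)(I-\Pi)$, where
\begin{equation}\label{kappa}
1-\kappa(t)=\int\frac{y_1y_2}{t_1y_1+t_2y_2}\,\pi(d\alpha).
\end{equation}
Values of $\phi$ with $t_1t_2=0$ can be ignored, since $I-\Pi$ vanishes there. The same calculation for the pair $(\alpha,z)$ alone gives $\kappa(w)=\|E[f(z)|\alpha]\|^2\le\|g\|^2$. We may assume $\tau<\infty$. Since $t_i\le w_i/w_*$, (\ref{kappa}) and (\ref{Wonly}) give
\[
1-\kappa(t)\ge w_*\{1-\kappa(w)\}\ge w_*/\tau .
\]
Lemma A1(b) now applies with $\eta=1-w_*/\tau$, for which $c\ge w_*/(2\tau)$. Thus $\tau\ge\tau_z\ge w_*\tau_0/(2\tau)$, as required.

(d) In Example 3 we have $\mu=w=(1/2,1/2)^T$ and $P(z|\phi)=(2+z\cos\phi)/4$. Up to sign the only contrast is $f(z)=z$, and $\Pi f=\frac12\cos\phi$ has squared norm $1/8$. Under fixed weights, $\phi$ moves by $\delta$ or $-\delta$ with probability $1/4$ each. So $\cos\phi$ is an eigenfunction of $P_0$ with eigenvalue $(1+\cos\delta)/2$, and (\ref{fg}) gives
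\[
\tau_0=1+\frac1{2(1-\cos\delta)}\ge\delta^{-2}.
\]

Now use the $Beta(\delta,\delta)$ prior. Then $u=(1+2\delta)(\alpha_{1}-\alpha_{-1})$ and $v=1+2\delta\le2$. In (\ref{kappa}) the denominator lies in $[1/2,3/2]$, and the numerator has prior mean $2\delta/(1+2\delta)\in[\delta,2\delta]$. Hence
\[
2\delta/3\le1-\kappa\le4\delta .
\]
The chain $(z^{(t)},\phi^{(t)})$ is finite and irreducible. There is thus a function $\psi$ of mean zero with $(I-KQ)\psi=f$, and $\tau_z=2\ip f\psi-1$. Put $\psi'=(I-\Pi)\psi$. As $K$ is a contraction and $0\le\kappa\le1$,
\begin{equation}\label{coerc}
\ip f\psi\ge\|\psi\|^2-\|\psi\|\|Q\psi\|\ge\tfrac12(\|\psi\|^2-\|Q\psi\|^2)\ge\frac\delta3\|\psi'\|^2 .
\end{equation}

To bound $\ip f\psi$ from above, let $h(z,\phi)=z\sin\phi$ and $p=(I-K^*)h$. The reversed kernel $K^*$ moves $\phi$ to $\phi-z\delta$ with probability $1/(2+z\cos\phi)$, so
\[
p(z,\phi)=\frac{z\{\sin\phi-\sin(\phi-z\delta)\}}{2+z\cos\phi}.
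\]
It follows that $|p|\le\delta$ and $\Pi p=\frac14\{\sin(\phi+\delta)-\sin(\phi-\delta)\}=(\sin\delta)\Pi f$. Also $\ip hf=E[\sin\phi]=0$. Writing $I-KQ=(I-Q)+(I-K)Q$, we obtain
\[
0=\ip h{(I-Q)\psi'}+(\sin\delta)\ip f{\Pi\psi}+\ip p{Q\psi'} .
\]
Hence $|\ip f{\Pi\psi}|\le(5\delta/\sin\delta)\|\psi'\|\le6\|\psi'\|$, and so $\ip f\psi\le7\|\psi'\|$. Combining this with (\ref{coerc}) gives $\ip f\psi\le147/\delta$. Finally, Theorem 3(a) yields
\[
\tau=2\ip f\psi+v\le295/\delta\le295\,\tau_0^{1/2},
\]
and $\tau_0\to\infty$ as $L\to\infty$.

\end{document}
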